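# A short proof of the characterization of regular graphs with circular Lombardi drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Eppstein, Goodrich, Kobourov and Nöllenburg determined which regular graphs have circular Lombardi drawings. We give a short proof from first principles. For necessity, we read off a perfect matching as the edges whose angles lie in a fixed set. For sufficiency, we assign angles one edge at a time, using at most one alternating path per edge.

## 1. Introduction

Graphs are finite and simple, and need not be connected. A *circular Lombardi drawing* places the vertices at distinct points of a circle $O$ and draws each edge as a circular arc or line segment, so that

- no edge contains a vertex other than its ends, and
- the directions in which the edges leave each vertex are equally spaced.

Edges may cross.

**Theorem** (Duncan et al. [1, Theorem 1]). *Let $G$ be a $d$-regular graph.*

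*(a) If $4\mid d$, then $G$ has a circular Lombardi drawing.*

*(b) If $d$ is odd, then $G$ has one if and only if it has a perfect matching.*

*(c) If $d\equiv2\pmod 4$, then $G$ has one if and only if it has a Hamiltonian cycle or a bipartite 2-factor.*

*In cases (a) and (b), a drawing can be constructed in polynomial time whenever one exists.*

A bipartite 2-factor is a spanning union of disjoint even cycles or, equivalently, a union of two disjoint perfect matchings. In [1] it is called a "2-regular bipartite subgraph", with "spanning" understood.

**Previous work.** The only earlier proof I know is that of Duncan et al. Their journal version [2] also shows that deciding case (c) is NP-complete; see [3] for later work.

The necessity proof in [1] defines a signed "twist" at each vertex and propagates it along the edges, with an exception for ties. It separates components with symmetric angles from bipartite components with two opposite twists. It then decomposes each kind of component into 1-regular and 2-regular subgraphs.

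The sufficiency proof in [1] quotes Petersen's 2-factor theorem [4], which is usually derived from Euler's theorem and the Kőnig–Hall theorem. It draws the factors at suitable angles, and perturbs the vertices to prevent arcs from passing through infinity.

**What is new.** The theorem is unchanged. The proof is simpler in three ways.

1. Necessity is checked vertex by vertex, against fixed sets of angles. There are no twists, no propagation, no classification of components and no decomposition of $G$.
2. Sufficiency assigns angles directly. One alternating-path argument replaces the chain of theorems of Euler, Kőnig–Hall and Petersen.
3. One explicit set of vertex positions works in all cases, so no perturbation is needed.

Parts (a)–(c) use no outside result beyond school geometry. The running time in (b) uses Edmonds's theorem [5] that a perfect matching, if one exists, can be found in polynomial time. Some such algorithm is unavoidable, since Section 3 reads a perfect matching off any drawing.

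**Borrowed ideas.** Fact (2) below is the signed form of an observation in [1], and the directions used in our drawings are those of [1]. The alternating-path argument is modelled on Kőnig's proof of his edge-colouring theorem [6]. Its exchange of labels is an instance of Behr's signed Kempe swap [7]. Everything we need from these sources is proved here.

## 2. Angles

The case $d=0$ is trivial, so let $d\ge1$. **Choose the unit of angle so that a right angle measures $d$.** Angles are then real numbers modulo $4d$, and each residue class modulo $4$ consists of $d$ equally spaced angles.

Suppose that the vertices lie on $O$ and that the edges are arcs or segments. For an edge $uv$, let $\alpha(u,v)$ be the counterclockwise angle from the inward radius at $u$ to the direction in which the edge leaves $u$. Thus $d$ is the clockwise tangent direction of $O$, and $-d$ is the counterclockwise one. We use three facts.

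**(1)** *The edges at a vertex are equally spaced if and only if their angles there form a residue class modulo $4$.*

This restates the definition in our units.

**(2)** $\alpha(v,u)=-\alpha(u,v)$.

Indeed, reflection in the perpendicular bisector of $u$ and $v$ preserves both $O$ and the edge, exchanges $u$ and $v$, and reverses orientation.

**(3)** *An edge with angles $\pm d$ lies on $O$. Any other edge meets $O$ only at its ends.*

Indeed, a line or circle other than $O$ meets $O$ at most twice, and only once if it is tangent to $O$.

## 3. Necessity

Fix a circular Lombardi drawing of $G$. Call a set $W$ of angles a *window* if $W=-W$ and $W$ contains exactly one of the $d$ angles at each vertex. By (2), an edge has either both of its angles in $W$ or neither. Hence

> *the edges with angles in a window form a perfect matching.*

**Let $d$ be odd.** Since $2d\equiv2\pmod4$, the symmetric set
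$$[-1,1]\ \cup\ (2d-1,\,2d+1)$$
contains exactly one member of every residue class modulo $4$. By (1) it is a window, so $G$ has a perfect matching.

**Let $d\equiv 2\pmod 4$.** If no angle in the drawing is congruent to $2$ modulo $4$, then by (1) the intervals
$$(-2,2)\qquad\text{and}\qquad(2d-2,\,2d+2)$$
are disjoint windows. So $G$ has two disjoint perfect matchings.

Otherwise, by (1), some edge leaves some vertex at angle $d$. By (3) it runs clockwise along $O$, so it must end at the next vertex. Its angle there is $-d\equiv d\pmod4$, so by (1) another edge leaves that vertex at angle $d$. Continuing once around $O$ gives a Hamiltonian cycle. ∎

## 4. Sufficiency

A *labelling* of a graph assigns an angle to each end of each edge, so that the two labels of every edge sum to zero and the labels at every vertex are distinct.

**Lemma.** *Let $A=-A$ be a finite set of angles, none equal to its own negative. Every graph of maximum degree at most $|A|$ has a labelling with labels in $A$.*

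*Proof.* Give each vertex $w$ a *port* $(w,c)$ for each $c\in A$. We must attach each edge $xy$ to two ports $(x,c)$ and $(y,-c)$, using no port twice. We do this one edge at a time.

To add $uv$, choose free ports $(u,a)$ and $(v,-b)$, which exist by the degree bound. If $a=b$, use them. Otherwise, at every vertex, *link* port $a$ with port $b$, and port $-a$ with port $-b$. These two pairs are equal or disjoint. So each port lies on at most one link and at most one edge, and the links and edges form disjoint paths and cycles on the ports.

The free port $(u,a)$ begins one such path $P$. Writing $\sim$ for links and $\to$ for edges, the labels along $P$ follow the pattern
$$a\sim b\ \to\ -b\sim -a\ \to\ a\sim b\ \to\ \cdots$$
All ports with these labels have links, so $P$ ends with a link, at a port labelled $b$ or $-a$. Neither label equals $-b$, and $v\ne u$, so $(v,-b)$ is not an end of $P$. Being free, it is not on $P$ at all.

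Slide every edge end on $P$ across its link. No port is used twice, and the labels of each edge still sum to zero. Now $(u,b)$ and $(v,-b)$ are both free. Attach $uv$ to them. ∎

Now suppose that $G$ has $n$ vertices and satisfies the relevant condition of the theorem.

**Labelling $G$.** Choose a residue class $R$ modulo $4$, and label a spanning subgraph $F$, as follows.

| Case | $R$ | $F$ | Labels on $F$ |
|---|---|---|---|
| $4\mid d$ | $2 \bmod 4$ | no edges | none |
| $d$ odd | $0 \bmod 4$ | a perfect matching | $0$ |
| $d\equiv2 \pmod 4$ | $0 \bmod 4$ | two disjoint perfect matchings | $0$ on one, $2d$ on the other |
| $d\equiv2 \pmod 4$ | $2 \bmod 4$ | a directed Hamiltonian cycle | $d$ at tails, $-d$ at heads |

In each row $R=-R$, and at every vertex $F$ uses exactly those of the angles $0,\pm d,2d$ that belong to $R$. Let $A$ be the rest of $R$. The edges outside $F$ form an $|A|$-regular graph. Since only $0$ and $2d$ are their own negatives, the Lemma labels these edges from $A$. We obtain a labelling of $G$ in which the set of labels at every vertex is $R$.

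**Drawing $G$.** Number the vertices $v_1,\dots,v_n$, following the Hamiltonian cycle if we are in the last row. Place $v_i$ on $O$ at central angle $i/n$, in our units, clockwise from a fixed point.

A chord $uv$ meets the tangent at $u$ at half its central angle, which is strictly between $0$ and $1$. The tangent directions $\pm d$ and all labels are integers, so no label points along the line $uv$. Hence each edge $uv$ can be drawn as a circular arc whose angle at $u$ is its label at $u$. By (2), its angle at $v$ is then its label at $v$.

By (1), the edges are equally spaced at every vertex. By (3), only the edges of the Hamiltonian cycle in the last row meet $O$ away from their ends. Each of these runs clockwise from one vertex to the next, and so contains no other vertex. The drawing is therefore a circular Lombardi drawing.

**Running time.** Each path $P$ has at most $4n$ ports, so each edge is added in $O(n)$ steps. Given $F$, the construction takes $O(dn^2)$ steps. It specifies every position and direction exactly, as a rational multiple of $\pi$ with $O(\log n)$ bits. In case (a), $F$ has no edges. In case (b), Edmonds's algorithm finds $F$ in polynomial time. This completes the proof of the theorem. ∎

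**Remark.** For $|A|$-regular graphs the Lemma is equivalent to Petersen's theorem, since the edges labelled $\pm a$ form a 2-factor. A reader willing to quote that theorem, as [1] does, can replace the Lemma by one sentence: direct the cycles of each 2-factor, and label its tails and heads with a pair $a,-a$ of its own.

## Appendix: a correction to a different statement in [1]

This appendix is not needed for the proof above. Theorem 2 of [1] asserts that every 2-degenerate graph, with any specified cyclic order of the edges at each vertex, has a Lombardi drawing. Here the definition is as in Section 1, except that the vertices need not lie on a circle. Facts (2) and (3) give a counterexample.

Take an edge $pq$ and three further vertices $a,b,c$, each adjacent to exactly $p$ and $q$. This graph is 2-degenerate. Specify the counterclockwise orders $(q,a,b,c)$ at $p$ and $(p,a,b,c)$ at $q$, and suppose that a drawing exists. After a generic Möbius transformation, no three vertices are collinear.

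For $x\in\{a,b,c\}$, measure angles in radians with respect to the circle through $p,q,x$, and put $t=\alpha(p,q)$. The specified orders and (2) give
$$\alpha(p,x)=t+\varphi,\qquad \alpha(q,x)=-t+\varphi,$$
where $\varphi=\pi/2,\ \pi,\ 3\pi/2$ for $x=a,b,c$ respectively. By (2), the two angles at $x$ differ by $2t$. They must differ by $\pi$, so $t=\pm\pi/2$. By (3), the edge $pq$ lies on the circle through $p,q,x$.

Thus $a$, $b$ and $c$ all lie on the circle $C$ carrying the edge $pq$. For $x=b$ we have $\varphi=\pi$, so the edges $pb$ and $qb$ also lie on $C$. The triangle $pqb$ has a straight angle at each corner, and therefore covers $C$. One of its edges then contains $a$, which the definition forbids.

## References

1. C. A. Duncan, D. Eppstein, M. T. Goodrich, S. G. Kobourov and M. Nöllenburg, *Lombardi drawings of graphs*, arXiv:1009.0579 (2010); also in Graph Drawing 2010, LNCS 6502, 195–207. Theorem numbers and descriptions of proofs refer to the arXiv version.
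2. C. A. Duncan, D. Eppstein, M. T. Goodrich, S. G. Kobourov and M. Nöllenburg, *Lombardi drawings of graphs*, J. Graph Algorithms Appl. 16 (2012), 85–108.
3. P. Jungeblut, *On the complexity of Lombardi graph drawing*, arXiv:2306.02649 (2023).
4. J. Petersen, *Die Theorie der regulären graphs*, Acta Math. 15 (1891), 193–220.
5. J. Edmonds, *Paths, trees, and flowers*, Canad. J. Math. 17 (1965), 449–467.
6. D. Kőnig, *Über Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre*, Math. Ann. 77 (1916), 453–465.
7. R. Behr, *Edge coloring signed graphs*, Discrete Math. 343 (2020), 111654; arXiv:1807.11465.
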